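\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Fsing}{F_{\mathrm{sing}}}
\newcommand{\Msing}{M_{\mathrm{sing}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
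\newcommand{\Bl}{\operatorname{Bl}}

\title[A short proof of the Banana GV formula]{A short proof of the genus zero Gopakumar-Vafa formula for the Banana manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morishige proved that Katz's genus 0 Gopakumar-Vafa invariants of the Banana manifold, in the fiber classes of degree $(d_1,d_2,1)$, are twelve times the coefficients of the weak Jacobi form of weight $-2$ and index $1$. We give a short proof. Since a stable sheaf has only scalar endomorphisms, each torus-fixed sheaf lifts to a single chain of del Pezzo surfaces, where the adjunction formula classifies the possibilities. The Behrend signs come from an involution that reverses the Calabi-Yau form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Gopakumar and Vafa \cite{GV} predicted integer counts of curves on a Calabi-Yau threefold. In genus zero, Katz \cite{Katz} defined these counts by means of sheaves.

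\begin{definition}
Let $X$ be a smooth projective Calabi-Yau threefold over $\CC$ and let $\beta\in H_2(X)$. Write $M_\beta$ for the moduli space of semistable one-dimensional sheaves $\FF$ on $X$ of class $\beta$ with $\chi(\FF)=1$, and $\nu$ for its Behrend function \cite{Behrend}. The genus 0 Gopakumar-Vafa invariant is
\[
n^0_\beta(X)=e(M_\beta,\nu)=\sum_{k\in\ZZ}k\cdot e(\nu^{-1}(k)),
\]
where $e$ is the topological Euler characteristic.
\end{definition}

\begin{remark}
For a one-dimensional sheaf with $\chi=1$, semistability and stability both say that every proper subsheaf has $\chi\leq0$, or equivalently that every nonzero quotient has $\chi\geq1$. We use this condition as the definition of stability for compactly supported sheaves with $\chi=1$ on noncompact threefolds. A stable sheaf is pure and has only scalar endomorphisms. In particular its support is connected.
\end{remark}

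The formula proved here is due to Morishige \cite{Mor1}, who later applied her method to multi-Banana configurations \cite{Mor2}. It agrees with the value predicted, through Toda's wall-crossing formula \cite{TodaSurvey}, by Bryan's Donaldson-Thomas partition function \cite{Bryan}. Bryan's computation rests on the topological vertex and on the elliptic genera of Hilbert schemes. We use none of these enumerative results.

\subsection{The Banana manifold}

\begin{definition}
Let $S\to\PP^1$ be a generic rational elliptic surface. The Banana manifold is the blowup of the fiber product along its diagonal,
\[
X=\Bl_\Delta(S\times_{\PP^1}S)\xrightarrow{\ \pi\ }\PP^1.
\]
\end{definition}

We recall its basic properties from \cite{Bryan}. The blowup is a small resolution of twelve nodes, and $X$ is a Calabi-Yau threefold. The smooth fibers of $\pi$ are Abelian surfaces. Each of the twelve remaining fibers is singular along three rational curves: $C_1$ and $C_2$, which come from the nodal fibers of the two factors, and the exceptional curve $C_3$. The classes $[C_1],[C_2],[C_3]$ are linearly independent and are the same for all twelve fibers.

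\subsection{Main result}

\begin{theorem}[Morishige]\label{th:main}
For $d_1,d_2\geq0$ let $\beta_{\mathbf d}=d_1[C_1]+d_2[C_2]+[C_3]$. Then
\[
\sum_{d_1,d_2}n^0_{\beta_{\mathbf d}}(X)\,x^{d_1}y^{d_2}
=12\prod_{m=1}^{\infty}\frac{(1-x^my^{m-1})^2(1-x^{m-1}y^m)^2}{(1-x^my^m)^4}.
\]
\end{theorem}

With $q=xy$ and $p=y$, the right side is $12\,p\,\phi_{-2,1}(q,p)$, where $\phi_{-2,1}$ is the weak Jacobi form of weight $-2$ and index $1$.

\subsection{Outline of method}
Sections \ref{sec:setup}--\ref{sec:cover} localize with respect to translations and flat line bundles, and lift the fixed sheaves to the universal cover of a singular fiber. This strategy is Morishige's. Translations were used in the same way by Bryan \cite{Bryan}. Line bundles and covers were used by Toda \cite{TodaJac}, in analogy with \cite{BKL}. We also take from \cite{Mor1} the idea of studying the subsheaf generated by one section, and we arrive at the same list of fixed points. What changes is the treatment of the two main computations.

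The first is the classification of the fixed sheaves. In \cite{Mor1} each component of the support may be thickened in two directions. Euler characteristics are found by counting boxes at edges and vertices, bounded by induction along each of four branches, and then combined. In Section \ref{sec:count} we observe that a thickening in the outer direction would give a nonscalar endomorphism. The sheaf therefore lives on one chain of surfaces, and the adjunction formula does the rest. The product formula is read off in Section \ref{sec:comb}.

The second is the sign. In \cite{Mor1} it is deduced from the equivariant vertex calculation \cite[Theorem 2]{MNOP}, after comparing deformations of structure sheaves with those of ideal sheaves. Section \ref{sec:behrend} needs neither step. Serre duality shows that $\dim\Hom+\dim\Ext^1$ is additive modulo $2$, and this reduces the sign to the case of a rigid $\PP^1$. The closest precedent we know is the work of Ramkumar and Sammartano \cite{RS}, who obtain a parity theorem for points in $\CC^3$ from a grading in which the volume form has odd degree.

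\section{Reduction to a singular fiber}\label{sec:setup}

Fix $\mathbf d$ and put $M=M_{\beta_{\mathbf d}}$. We use two standard facts.
\begin{enumerate}
\item[(a)] The Behrend function depends only on the analytic germ \cite[\S4.1]{JS}, and analytic families of stable sheaves define holomorphic maps to $M$ \cite[\S5]{Simpson}.
\item[(b)] If a torus or an Abelian variety acts algebraically on a variety $Y$ and preserves a constructible function $\nu$, then $e(Y,\nu)$ may be computed on the fixed locus. Indeed, all other orbits have Euler characteristic zero; see \cite[\S3.2]{Bryan}.
\end{enumerate}

The support of $\FF\in M$ is connected and is contracted by $\pi$, so it lies in one fiber $X_b$. A local coordinate at $b$ acts on $\FF$ as a nilpotent scalar, hence as zero. Thus $\FF$ is an $\OO_{X_b}$-module. Let $M_b\subset M$ be the closed set of sheaves on $X_b$.

\begin{proposition}\label{prop:fibers}
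The invariant $e(M,\nu)$ is the sum of $e(M_b,\nu)$ over the twelve singular fibers.
\end{proposition}

\begin{proof}
A smooth fiber $X_b$ acts on $M_b$ by translation. Each translation extends to nearby fibers by means of a local section of $\pi$, so it preserves $\nu$ by (a). No curve in $X_b$ is invariant, so $e(M_b,\nu)=0$ by (b). Now integrate over $b\in\PP^1$.
\end{proof}

From now on $\Fsing$ is any one singular fiber, and $\Msing$ is the corresponding $M_b$.

\section{Geometry}\label{sec:geometry}

\subsection{The toric cover}
Triangulate $\RR^2$ by the lines through points of $\ZZ^2$ in the directions $(0,1)$, $(1,1)$, $(1,0)$, which we call types $1$, $2$, $3$. Place this triangulation at height one in $\RR^3$. The cones over it define a smooth toric threefold $W$, locally of finite type; compare \cite{KL}. Let $\TT$ be its torus, with coordinates $(u,z,t)$, and let $T=\{t=1\}\subset\TT$. If $D_{ij}$ is the divisor of the ray through $(i,j,1)$, then
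\[
\operatorname{div}(t)=\sum D_{ij},\qquad \operatorname{div}(z)=\sum j\,D_{ij}.
\]
Each $D_{ij}$ is a del Pezzo surface whose boundary is a hexagon of $(-1)$-curves. We call these curves \emph{edges}. An edge has a type, and its normal bundle in $W$ is $\OO(-1)^{\oplus2}$. Translations of the plane give an action of $\Lambda=\ZZ^2$ on $W$ which preserves $t$ and commutes with $T$. Both groups preserve the nowhere vanishing form
\[
\Omega=\frac{du}{u}\wedge\frac{dz}{z}\wedge dt.
\]

Let $\DD\subset\PP^1$ be a small disc centered at $\pi(\Fsing)$, and let $U=\pi^{-1}(\DD)$. For a suitable coordinate $t$ on $\DD$ there is a covering map
\[
\pr\colon W|_{\DD}\longrightarrow W|_{\DD}/\Lambda\cong U
\]
taking the edges of type $k$ to $C_k$. To see this, recall that $S|_{\DD}$ is the Tate curve: the quotient by $\ZZ$ of the toric surface with rays $(i,1)$, restricted to $\DD$ \cite[\S8]{Kodaira}. Its fiber square is therefore given by the square grid, with one node for each square. Both small resolutions of such a node are toric, so the blowup adds the same diagonal to every square. A change of basis of $\ZZ^2$ yields our triangulation.

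Thus $T$ acts on $U$, and it is transitive on $\Fsing\setminus(C_1\cup C_2\cup C_3)$. Since the fibers of $\pi$ are compact and connected, the Calabi-Yau form of $X$ is a function of $t$ times $\Omega$ on $U$. So it is $T$-invariant.

Coherent analytic sheaves supported on finitely many edges are algebraic by GAGA, with the same $\Ext$ groups, and we do not distinguish the two settings.

\subsection{A chain of hexagons}
Put
\[
H_i=D_{i0},\qquad \Sigma=\bigcup_{i\in\ZZ}H_i,\qquad \sigma_i=H_i\cap H_{i+1}.
\]
The edges $\sigma_i$ have type $3$. The edges of types $1$ and $2$ in $W$ form disjoint infinite zigzags, along which the two types alternate. Two zigzags meet $\sigma_0$. We call them $Z_+$ and $Z_-$, where $Z_\pm=\Sigma\cap\bigcup_iD_{i,\pm1}$. The tree
\[
Z=Z_+\cup\sigma_0\cup Z_-
\]
consists of $\sigma_0$ and four \emph{branches} (Figure \ref{fig:chain}). Two branches begin with type $1$ and two with type $2$.

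\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.78cm,y=0.45cm]
\foreach \i in {-4,-2,2,4} {\draw (\i,-1)--(\i,1);}
\foreach \i in {-4,-2,0,2} {
  \draw[very thick] (\i,1)--++(1,1)--++(1,-1);
  \draw[very thick] (\i,-1)--++(1,-1)--++(1,1);
}
\draw[very thick] (0,-1)--(0,1);
\draw[very thick,dotted] (4,1)--(4.7,1.7) (4,-1)--(4.7,-1.7)
  (-4,1)--(-4.7,1.7) (-4,-1)--(-4.7,-1.7);
\node at (-3,0) {$H_{-1}$}; \node at (-1,0) {$H_0$};
\node at (1.2,0) {$H_1$}; \node at (3,0) {$H_2$};
\node at (0.32,0) {$\scriptstyle\sigma_0$};
\node at (0.3,2) {$\scriptstyle a_1$}; \node at (1.65,2.05) {$\scriptstyle b_1$};
\node at (2.35,2) {$\scriptstyle a_2$}; \node at (3.65,2.05) {$\scriptstyle b_2$};
\node at (5.3,1.7) {$Z_+$}; \node at (5.3,-1.7) {$Z_-$};
\end{tikzpicture}
\caption{The surface $\Sigma$, the tree $Z$ in bold, and the multiplicities along one branch.}
\label{fig:chain}
\end{figure}

\section{Reduction to the universal cover}\label{sec:cover}

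Let $P=\Hom(\Lambda,\CC^*)$. For $\mu\in P$, let $L_\mu$ be the flat line bundle on $U$ whose sections are the functions $h$ on the cover with $h\circ g=\mu(g)h$ for all $g\in\Lambda$. Tensoring with $L_\mu$ does not change the Euler characteristic of a compactly supported one-dimensional sheaf, so it preserves stability.

By (a), the torus $T\times P$ acts holomorphically on the open subspace of $M$ of sheaves supported in $U$, and it preserves $\nu$. Its action on $\Msing$ is algebraic: $T$ acts algebraically on $\Fsing$, and $L_\mu|_{\Fsing}$ is glued from the trivial bundle on one hexagon using the constants $\mu(g)$. So (b) gives
\begin{equation}\label{eq:localize}
e(\Msing,\nu)=e(\Msing^{T\times P},\nu).
\end{equation}

\begin{proposition}\label{prop:lift}
Every $\FF\in\Msing^{T\times P}$ has the form $\pr_*\GG$, where $\GG$ is a stable sheaf on $W$ with $\chi(\GG)=1$, with compact set-theoretic support in $Z$, and with multiplicity one along $\sigma_0$.
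\end{proposition}

\begin{proof}
By $T$-invariance, the pure sheaf $\EE=\pr^*\FF$ is supported on edges. Choose an \emph{injective} character $\mu\colon\Lambda\to\CC^*$. An isomorphism $\FF\cong\FF\otimes L_\mu$ pulls back to an automorphism $\psi$ of $\EE$ with $g^*\psi=\mu(g)\psi$.

For an edge $e$, divide $\EE$ by its largest subsheaf supported on the other edges. The quotient has compact support, so $\psi$ satisfies a polynomial equation over $\CC$ on it. By purity, $\EE$ embeds in the locally finite sum of these quotients. Hence $\psi$ locally satisfies a polynomial equation over $\CC$ on $\EE$, and $\EE$ is the direct sum of its generalized eigensheaves $\EE_\lambda$, $\lambda\in\CC^*$.

The group $\Lambda$ permutes the $\EE_\lambda$, and it acts freely on the indices because $\mu$ is injective. Each orbit gives a direct summand of $\FF$, so only one orbit occurs. If $\GG$ is a nonzero eigensheaf, then $\EE=\bigoplus_g g_*\GG$ equivariantly, and $\FF=\pr_*\GG$.

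The multiplicities of $\GG$ along the edges of types $1,2,3$ add up to $d_1,d_2,1$, so its support is compact. On compactly supported sheaves $\pr_*$ is exact and faithful and preserves $\chi$. Therefore $\GG$ is stable, and its support is connected. After a translation its only edge of type $3$ is $\sigma_0$, and then the support lies in $Z$.
\end{proof}

For any compactly supported $\GG$ and $\GG'$ on the central fiber of $W$, adjunction gives
\begin{equation}\label{eq:adj}
\Ext^i_X(\pr_*\GG,\pr_*\GG')=\bigoplus_{g\in\Lambda}\Ext^i_W(g_*\GG,\GG').
\end{equation}

\section{Counting the fixed sheaves}\label{sec:count}

\begin{definition}
A \emph{$\Sigma$-curve} is a nonempty compact subscheme $C\subset\Sigma$, supported in $Z$, such that $\OO_C$ is pure of dimension one and has multiplicity at most one along $\sigma_0$. It is \emph{admissible} if it contains $\sigma_0$ and $\chi(\OO_C)=1$. Its \emph{degree} is the pair of its total multiplicities along the edges of types $1$ and $2$.
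\end{definition}

The surface $\Sigma$ is smooth at the generic point of each edge of $Z_\pm$. So a $\Sigma$-curve is determined by its multiplicities, and it is $\TT$-invariant. The goal of this section is the following.

\begin{proposition}\label{prop:classify}
The map $C\mapsto\pr_*\OO_C$ is a bijection from the admissible curves of degree $(d_1,d_2)$ to $\Msing^{T\times P}$.
\end{proposition}

\subsection{The support lies on the chain}

\begin{lemma}\label{lem:chain}
The sheaf $\GG$ of Proposition \ref{prop:lift} is an $\OO_\Sigma$-module.
\end{lemma}

\begin{proof}
Let $W_+\subset W$ be the complement of the divisors $D_{ij}$ with $j\neq0,1$. Then $Z\cap W_+=Z\setminus Z_-$. The function $t/z$ has order $1-j$ along $D_{ij}$, so it is an equation for $\Sigma$ in $W_+$.

On $W_+\setminus Z_+$ the sheaf $\GG$ is pure of multiplicity one along $\sigma_0$, so $t/z$ kills it there. Hence multiplication by $t/z$ on $W_+$ and by $0$ on $W\setminus Z_+$ glue to an endomorphism of $\GG$. This endomorphism is a scalar which vanishes at the generic point of $\sigma_0$, so it is zero. Thus $\GG$ is an $\OO_\Sigma$-module away from $Z_-$. The same argument with $tz$ and $j\neq0,-1$ applies away from $Z_+$.
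\end{proof}

\subsection{The Euler characteristic}
Write $a_1,b_1,a_2,b_2,\dots$ for the multiplicities of a $\Sigma$-curve along a branch, read outward from $\sigma_0$. For every integer $n$ put $\binom n2=n(n-1)/2\geq0$.

\begin{lemma}\label{lem:chi}
Every $\Sigma$-curve $C$ has $\chi(\OO_C)\geq1$. If $C$ contains $\sigma_0$, then
\begin{equation}\label{eq:chi}
\chi(\OO_C)=1+\sum_{\mathrm{branches}}\ \sum_{i\geq1}\left[\binom{a_i-b_i}{2}+\max(a_{i+1}-b_i,0)\right].
\end{equation}
\end{lemma}

\begin{proof}
Each of $Z_\pm$ has two adjacent edges $A,B$ in each hexagon $H$ of $\Sigma$. Call the corresponding part $E=aA+bB$ of $C$ a \emph{piece}. It is a divisor on $H$, and $A,B$ are $(-1)$-curves with $A\cdot B=1$. By adjunction,
\begin{equation}\label{eq:piece}
\chi(\OO_E)=-\frac{E\cdot(E+K_H)}{2}=\frac{(a-b)^2+a+b}{2}=a+\binom{a-b}{2}.
\end{equation}
We build $C$ one piece at a time, using
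\[
\chi(\OO_{C'\cup E})=\chi(\OO_{C'})+\chi(\OO_E)-\operatorname{length}(C'\cap E).
\]
Adjacent hexagons meet transversally along some $\sigma_k$. So the intersection of subschemes of the two hexagons can be computed after restricting both to $\sigma_k$.

If $C\supset\sigma_0$, start with $\sigma_0$ and move outward along each branch in turn. The first piece of a branch meets the curve already built in $E\cap\sigma_0$, which has length $a_1$. The $(i+1)$st piece meets it in length $\min(a_{i+1},b_i)$. Subtracting these lengths from \eqref{eq:piece} gives \eqref{eq:chi}.

If $C\not\supset\sigma_0$, build each zigzag from left to right. The first nonempty piece has $\chi>0$ by \eqref{eq:piece}. Each later piece meets the curve already built in length at most $a$, where $A$ is its left edge, so it does not decrease $\chi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:classify}}
Let $\pr_*\GG$ be a fixed point, with $\GG$ as in Proposition \ref{prop:lift}. Since $\chi(\GG)=1$, there is a nonzero section of $\GG$. By purity and Lemma \ref{lem:chain}, it generates a subsheaf $\OO_C$ with $C$ a $\Sigma$-curve. Lemma \ref{lem:chi} gives $\chi(\OO_C)\geq1$, so $\OO_C=\GG$ by stability, and $C$ is admissible.

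Conversely, let $C$ be admissible. A nonzero quotient of $\OO_C$, taken modulo its zero-dimensional torsion, is either zero or the structure sheaf of a $\Sigma$-curve. In both cases the quotient has $\chi\geq1$. So $\OO_C$ is stable, and therefore
\begin{equation}\label{eq:cohomology}
H^0(\OO_C)=\CC,\qquad H^1(\OO_C)=0.
\end{equation}
The sheaf $\FF=\pr_*\OO_C$ is fixed by $T$ because $C$ is, and by $P$ because of the projection formula.

To check that $\FF$ is stable, let $\FF'\subset\FF$ have $\chi(\FF')>0$. Then $\FF'\otimes L_\mu$ has a nonzero section for every $\mu$. By \eqref{eq:cohomology}, this section pulls back to a multiple of
\[
\sum_g\mu(g)\,1_{gC}\quad\text{in}\quad\pr^*\FF=\bigoplus_g\OO_{gC}.
\]
These sums are locally finite. By independence of characters, each $1_{gC}$ is locally a linear combination of them. Hence $\FF'=\FF$.

Finally, suppose $\pr_*\OO_C\cong\pr_*\OO_{C'}$ with $C$ and $C'$ admissible. By \eqref{eq:adj} there is a nonzero map $\OO_{gC}\to\OO_{C'}$ for some $g$. It is surjective by \eqref{eq:cohomology}, so $C'\subset gC$. Comparing edges of type $3$ gives $g=0$, and comparing degrees gives $C'=C$. \qed

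\section{Combinatorics}\label{sec:comb}

\begin{proposition}\label{prop:series}
Let $N_{d_1,d_2}$ be the number of admissible curves of degree $(d_1,d_2)$. Then
\[
\sum_{d_1,d_2}N_{d_1,d_2}\,x^{d_1}y^{d_2}
=\prod_{m=1}^\infty\frac{(1+x^my^{m-1})^2(1+x^{m-1}y^m)^2}{(1-x^my^m)^4}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:chi}, admissibility means that on every branch
\[
\epsilon_m=a_m-b_m\in\{0,1\},\qquad k_m=b_m-a_{m+1}\geq0\qquad(m\geq1).
\]
These differences can be chosen freely, with finitely many nonzero, and they determine the multiplicities. Moreover
\[
\sum_i a_i=\sum_m\bigl(m\epsilon_m+mk_m\bigr),\qquad
\sum_i b_i=\sum_m\bigl((m-1)\epsilon_m+mk_m\bigr).
\]
So each of the two branches beginning with type $1$ contributes the factor $\prod_m(1+x^my^{m-1})/(1-x^my^m)$. For the other two, exchange $x$ and $y$.
\end{proof}

\section{Computing the Behrend function}\label{sec:behrend}

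Let $C$ be an admissible curve of degree $(d_1,d_2)$, let $\FF=\pr_*\OO_C$, and let $V=\Ext^1_X(\FF,\FF)$ be the tangent space to $M$ at $\FF$.

\begin{proposition}\label{prop:sign}
We have $\nu(\FF)=(-1)^{d_1+d_2}$.
\end{proposition}

This follows from Lemmas \ref{lem:parity} and \ref{lem:BF} below. We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{th:main}]
Equation \eqref{eq:localize} and Propositions \ref{prop:fibers}, \ref{prop:classify} and \ref{prop:sign} give
\[
n^0_{\beta_{\mathbf d}}(X)=12\,(-1)^{d_1+d_2}N_{d_1,d_2}.
\]
Now replace $(x,y)$ by $(-x,-y)$ in Proposition \ref{prop:series}.
\end{proof}

\subsection{Parity of the tangent space}

\begin{lemma}\label{lem:parity}
We have $\dim V\equiv d_1+d_2\pmod2$.
\end{lemma}

\begin{proof}
Let $\EE,\GG$ be coherent sheaves on $W$ supported on finitely many edges. Apply Serre duality and Riemann-Roch on a smooth toric compactification of a neighborhood of their supports. They give
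\begin{equation}\label{eq:SD}
\Ext^i(\EE,\GG)^*\cong\Ext^{3-i}(\GG,\EE),\qquad \sum_i(-1)^i\dim\Ext^i(\EE,\GG)=0,
\end{equation}
where the isomorphism uses $\Omega$.

The involution $\iota=(1,1,-1)\in\TT$ sends $\Omega$ to $-\Omega$. For $\iota$-equivariant sheaves, the duality therefore exchanges the eigenspaces of $\iota$, which we mark by $+$ and $-$. Put
\[
\langle\EE,\GG\rangle=\sum_i(-1)^i\dim\Ext^i(\EE,\GG)^+ .
\]
Duality gives $\langle\GG,\EE\rangle=-\sum_i(-1)^i\dim\Ext^i(\EE,\GG)^-$. This equals $\langle\EE,\GG\rangle$ by the second part of \eqref{eq:SD}. So the pairing is symmetric and biadditive, and $\langle\EE,\EE\rangle$ is additive modulo $2$ in equivariant short exact sequences. Duality also gives
\[
\langle\EE,\EE\rangle\equiv\dim\Hom(\EE,\EE)+\dim\Ext^1(\EE,\EE)\pmod 2.
\]
For a line bundle on an edge $e$ the right side is $1$, because $H^1(\OO_e)$ and $H^0(N_{e/W})$ vanish. Lowering the multiplicities of $C$ one unit at a time gives an equivariant filtration of $\OO_C$ with $d_1+d_2+1$ factors. Each factor is pure of multiplicity one, hence a line bundle on an edge. Since $\Hom(\OO_C,\OO_C)=\CC$, we conclude that
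\[
\dim\Ext^1(\OO_C,\OO_C)\equiv d_1+d_2\pmod2.
\]

Now put $h^i_g=\dim\Ext^i(\OO_{gC},\OO_C)$, so that $\dim V=\sum_gh^1_g$ by \eqref{eq:adj}. Duality and translation give $h^i_g=h^{3-i}_{-g}$. Since $\Hom(\FF,\FF)=\CC$, we have $h^0_g=h^3_g=0$ for $g\neq0$. Then \eqref{eq:SD} gives $h^1_g=h^2_g=h^1_{-g}$, so the terms with $g\neq0$ cancel in pairs modulo $2$.
\end{proof}

\subsection{From parity to the Behrend function}

\begin{lemma}\label{lem:isolated}
The representation $V$ of $T\times P$ has no nonzero invariant vector.
\end{lemma}

\begin{proof}
The isomorphism $\FF\cong\FF\otimes L_\mu$ pulls back to multiplication by $\mu(g)$ on $\OO_{gC}$. So \eqref{eq:adj} is the weight decomposition for $P$, and $V^P=\Ext^1(\OO_C,\OO_C)$. Since $H^1(\OO_C)=0$, this is a quotient of $\Hom(\II_C,\OO_C)$. It suffices to show that a $T$-invariant map $\phi\colon\II_C\to\OO_C$ is zero.

The toric chart of an edge of $C$ is $\Spec\CC[s^{\pm1},\xi,\eta]$, with $t=\xi\eta$ and $\II_C=(\xi,\eta^m)$. The regular monomials with the same $T$-weight as $\xi$ or $\eta^m$ are $\xi t^k$ and $\eta^mt^k$ with $k\geq0$. All of them lie in $\II_C$. So $\phi$ vanishes on each such chart, and hence everywhere by purity.
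\end{proof}

The last lemma is the theorem of Behrend and Fantechi on isolated fixed points \cite[Theorem 3.4]{BF}. They assume an algebraic action, while ours is only holomorphic near $\FF$. We therefore include a proof, by the Milnor fiber argument familiar from \cite{BF,JS}. It uses two general results.
\begin{enumerate}
\item[(c)] For a stable sheaf $\FF$ on a projective Calabi-Yau threefold, there is a holomorphic germ $f\colon(V,0)\to(\CC,0)$ whose differential
\[
df\colon V\to V^*\cong\Ext^2(\FF,\FF)
\]
is a Kuranishi map; see \cite[Theorem 1.1 and Corollary 1.2]{TodaExt} and \cite[Theorem 5.18]{BBJ}. Explicitly, let $\mm\subset\OO_{V,0}$ be the maximal ideal and $I\subset\mm^2$ the ideal of partial derivatives of $f$. Then $I$ defines the germ of $M$ at $\FF$. The class of $df$ in $V^*\otimes I/\mm I$ is the obstruction to extending the universal sheaf from $\OO_{V,0}/I$ to $\OO_{V,0}/\mm I$.
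\item[(d)] The Behrend function of the critical locus of a holomorphic germ $f$ on $V$ takes the value $(-1)^{\dim V}(1-e(\mathrm{MF}_f))$ at $0$, where $\mathrm{MF}_f$ is the Milnor fiber \cite[\S1.2]{Behrend}, \cite[Theorem 4.7]{JS}.
\end{enumerate}

\begin{lemma}\label{lem:BF}
We have $\nu(\FF)=(-1)^{\dim V}$.
\end{lemma}

\begin{proof}
Let $K\subset T\times P$ be the compact torus. Averaging the coordinate functions over $K$ makes the embedding of the germ of $M$ in $V$ equivariant. This changes the embedding by an automorphism of $(V,0)$ tangent to the identity, so (c) continues to hold.

The group $K$ preserves the Calabi-Yau form on $U$, so the identification $V^*\cong\Ext^2(\FF,\FF)$ is equivariant. The obstruction class is natural, hence $K$-invariant. Thus $k^*df\equiv df$ modulo $\mm I$ for all $k\in K$. Ideals of $\OO_{V,0}$ are closed, so the average $\bar f=\int_Kk^*f\,dk$ also satisfies $d\bar f\equiv df$ modulo $\mm I$. By Nakayama's lemma the partial derivatives of $\bar f$ generate $I$.

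So $M$ is locally the critical locus of the invariant function $\bar f$. Form its Milnor fiber in a $K$-invariant ball. By Lemma \ref{lem:isolated} the torus $K$ acts on this fiber without fixed points, so $e(\mathrm{MF}_{\bar f})=0$. Now apply (d).
\end{proof}

\end{document}
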